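\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\NN}{\mathcal N}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\lies}{\mathfrak s}
\newcommand{\liez}{\mathfrak z}
\newcommand{\git}{/\!\!/}
\newcommand{\inv}{^{-1}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sing}{\mathrm{sing}}
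\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Isomorphisms of Symplectic Quotients by Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive complex group, $V$ a faithful $1$-modular $G$-module with shell $N$, and $M=N\git G$. Herbig, Schwarz and Seaton proved that $M$ determines $G$ and $V\oplus V^*$ when $G^0$ is a torus and $\codim_NN_\sing\geq4$. We keep the codimension hypothesis and allow any reductive $G$. The formal neighborhood of the vertex of $M$ always determines $\dim G$ and $\dim V$. It determines $G$ and the symplectic module $V\oplus V^*$ provided that no simple ideal of $\lieg$ has the same trace form on $V$ as on $\lieg$. This proviso holds whenever $\codim_NN_\sing\geq6$. The bound $6$ is optimal: in codimension $5$, triality produces isomorphic quotients by nonisomorphic connected groups.
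\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a reductive complex group with Lie algebra $\lieg$, and let $V$ be a $G$-module. The module $U=V\oplus V^*$ has a standard symplectic form $\omega$ and a quadratic moment mapping $\mu\colon U\to\lieg^*$. The \emph{shell} is $N=\mu\inv(0)$ and the \emph{symplectic quotient} is $M=N\git G$. The algebra $\C[M]$ is graded and Poisson, and we call the image of $0$ the \emph{vertex} of $M$. If $V$ is $1$-modular (see \S\ref{sec:background}), then $N$ is a complete intersection variety, and we set
$$c(V)=\codim_NN_\sing,$$
with $c(V)=\infty$ if $N$ is smooth. We say that $V$ is \emph{minimal} if it is faithful and $1$-modular and $c(V)\geq4$. Throughout, $V'$ is a module for a second reductive group $G'$, and primes mark the objects attached to it.

Herbig, Schwarz and Seaton \cite[Theorem 8]{HSS} proved that if $V$ and $V'$ are minimal, $M\simeq M'$, and \emph{the identity components of $G$ and $G'$ are tori}, then a linear isomorphism $U\to U'$ carries $N$ to $N'$ and $G$ to $G'$. Their proof lifts automorphisms by means of covering spaces and line bundles, which do not see the simple factors of a group. We know of no earlier result of this kind for symplectic quotients by groups with a simple factor.

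For ordinary quotients $V\git G$, there are results of Kuttler \cite{Kuttler} on multiples of the adjoint module. Schwarz \cite{SchQuot} showed that $V\git G$ determines $(V,G)$ among $4$-principal modules which contain the adjoint module of $[G^0,G^0]$. He also showed that this can fail without the adjoint summand, because of the duality of Grassmannians. In the symplectic setting we need no such summand.

The \emph{index} of a simple ideal $\lies\subset\lieg$ is the number $\ind\lies$ defined by
$$\tr_V(A^2)=(\ind\lies)\,\tr_\lieg\big((\operatorname{ad}A)^2\big),\qquad A\in\lies.$$
If $V$ is minimal, then $\ind\lies\geq1$ (Lemmas \ref{lem:modular} and \ref{lem:index}). We call $\lies$ \emph{critical} if $\ind\lies=1$. Let $G_c$ be the connected normal subgroup of $G$ whose Lie algebra is the sum of the critical ideals. We call $V$ \emph{noncritical} if $G_c$ is trivial.

We prove the following (Theorems \ref{thm:grading} and \ref{thm:good}).

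\begin{mainthm}\label{main:1}
Let $G$ and $G'$ be reductive and let $V$ and $V'$ be minimal. Suppose that $M\simeq M'$ as varieties, or only that their completed local rings at the vertices are isomorphic.
\begin{enumerate}
\item There is a graded Poisson isomorphism $M\to M'$.
\item $\dim G=\dim G'$ and $\dim V=\dim V'$.
\item Every graded isomorphism $M\to M'$ lifts to a graded isomorphism $N\git G_c\to N'\git G'_c$, which is equivariant for an isomorphism $G/G_c\to G'/G'_c$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{main:2}
In the situation of Theorem \ref{main:1}, suppose that $V$ is noncritical. Then there is a linear symplectic isomorphism
$$\Gamma\colon V\oplus V^*\to V'\oplus(V')^*$$
such that $\Gamma(N)=N'$ and $\Gamma G\Gamma\inv=G'$.
\end{mainthm}

If $G^0$ is a torus, then $\lieg$ has no simple ideals. So Theorem \ref{main:2} contains \cite[Theorem 8]{HSS}, and it needs no assumption on $G'$. In terms of codimension alone we obtain the following optimal statement (see \S\ref{sec:examples} for the optimality).

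\begin{mainthm}\label{main:3}
Let $V$ and $V'$ be faithful $1$-modular modules for arbitrary reductive groups, with $M\simeq M'$. If $c(V)\geq6$ and $c(V')\geq4$, then the conclusion of Theorem \ref{main:2} holds. Neither bound can be lowered. In fact, there are such modules for $G=\GL_2$ and $G'=\SL_2\times\C^\times$ with $c(V)=c(V')=5$ and $M\simeq M'$.
\end{mainthm}

Theorem \ref{main:1}(2) also extends \cite[Corollary 6]{HSS} to all reductive groups.

\begin{maincor}
If $V$ is minimal, then $M$ is isomorphic to the symplectic quotient of a module for a finite group if and only if $G$ is finite.
\end{maincor}

Here is the idea of the proof for semisimple groups. An isomorphism $M\simeq M'$ gives a principal $G'$-bundle on a large open subset of $\P(N)$, and we must show that it is trivial. Its associated vector bundles are semistable. The tangent bundle of $M$ is the cohomology of two monads, one for each group. Computing its second Chern character both ways expresses $\dim G-\dim G'$ as a combination of second Chern classes with coefficients $\ind\lies'-1$. By Bogomolov's inequality this combination is nonnegative. By symmetry it is zero, and the equality case gives triviality. Loci of codimension two in $N$ are handled by induction on slices. The induction requires us to work with formal isomorphisms (\S\ref{sec:grading}) and to remove the center of the group (\S\ref{sec:center}).

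Reducing first to graded isomorphisms and then to $[G^0,G^0]$ follows the plan of \cite{SchQuot}, although both steps need different proofs here. The condition $\ind\lies=1$ is familiar in gauge theory as the vanishing of the beta function, and the role of triality for $(4\C^2,\SL_2)$ is known from \cite{SW}. The modules without the lifting property listed in \cite{SchQuot}, namely $(2n\C^n,\SL_n)$, $(4\C^7,\mathsf G_2)$ and $(5\C^8,\mathrm{Spin}_7)$, also have index $1$. We do not classify the critical modules which share a quotient.

\section{Background}\label{sec:background}

Let $V_{(r)}$ be the set of points of $V$ whose isotropy group has dimension $r$. The module $V$ is \emph{$k$-modular} if $\codim_VV_{(r)}\geq r+k$ for all $r\geq1$. The components of $\mu$ are $\mu_A(x)=\frac12\omega(Ax,x)$, $A\in\lieg$. The scheme $N$ is reduced and irreducible of codimension $\dim G$ if and only if $V$ is $1$-modular. In that case $N_\sm$ consists of the points of $N$ with finite isotropy group. See \cite[Proposition 3.2]{HSS2} and \cite[\S2]{HSS3}.

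Write $\pi\colon N\to M$ for the quotient mapping, $R=\bigoplus R_k=\C[M]$, and
$$\hat R=\prod R_k,\qquad \hat M=\Spec\hat R,\qquad \hat N=N\times_M\hat M.$$
An open subset of a variety is \emph{big} if its complement has codimension at least $2$.

\begin{lemma}\label{lem:basic}
Let $V$ be minimal.
\begin{enumerate}
\item $\C[N]$ is a UFD whose units are constant, and $H^i(N_\sm,\O)=0$ for $i=1,2$.
\item A morphism from a big open subset of $N$ to an affine variety extends to $N$. It is constant if it is invariant under scalar multiplication.
\item A big open subset of $N_\sm$ has no nontrivial connected finite \'etale cover.
\item For any torus $D\subset\operatorname{Sp}(U)$ commuting with $G$, each $\C[N]_k$ is a self-dual $(G\times D)$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone $N$ is a complete intersection which is smooth in codimension $3$. It is therefore Cohen--Macaulay, normal and factorial \cite[XI, 3.14]{SGA2}. This gives (1) and (2). By purity \cite[X, 3.4]{SGA2}, a cover as in (3) extends to the contractible space $N$. Part (4) follows from the Koszul resolution, because $U$ and $\lieg$ are self-dual.
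\end{proof}

We use the symplectic slice theorem \cite[Theorem 3.15]{HSS2} in the following form. Let $V$ be $1$-modular, let $q\in M$, and let $H$ be the isotropy group of a point $x$ on the closed orbit over $q$. There is an $H$-module $W$, which we call a \emph{slice at $q$}, with
$$U\simeq\lieg x\oplus(\lieg x)^*\oplus W\oplus W^*.$$
Let $N_W$ be its shell and $M_W=N_W\git H$. There are an $H$-saturated affine neighborhood $B$ of $0\in N_W$ and a $G$-map $G\times^HB\to N$ with $[1,0]\mapsto x$, which is the base change of an \'etale map $B\git H\to M$. In particular, if $\hat M_q=\Spec\hat\O_{M,q}$, then
\begin{equation}\label{eq:slice}
\hat M_q\simeq\hat M_W,\qquad N\times_M\hat M_q\simeq G\times^H\hat N_W.
\end{equation}
Write $W=W^H\oplus W_0$ and put
$$m(q)=\dim W_0-\dim H.$$
If $V$ is minimal, then the cone $N_W$ is a normal complete intersection. Hence $W$ and $W_0$ are $1$-modular, and $c(W)=c(W_0)\geq4$. The \emph{stratum} of $q$ is the set of points of $M$ with the same conjugacy class of $H$.

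\section{Codimension of singularities and critical ideals}\label{sec:codim}

\begin{lemma}\label{lem:modular}
If $V$ is $1$-modular and $c(V)\geq2k$, then $V$ is $k$-modular.
\end{lemma}

\begin{proof}
Otherwise there is a smooth irreducible $Y\subset V_{(r)}$ of codimension $r+j$ in $V$, with $r\geq1$ and $1\leq j\leq k-1$. The pairs $(v,\xi)\in N$ with $v\in Y$ form a vector bundle $B$ over $Y$, of codimension $j$ in $N$.

The isotropy algebras $\lieg_v$ form a vector bundle on $Y$. Differentiating the relation $Av=0$ along $Y$ shows that $A(T_vY)\subset\lieg v$ for $A\in\lieg_v$. Hence $A\mapsto A\xi$ is a map $\lieg_v\to(V/T_vY)^*$ between vector bundles on $B$ of ranks $r$ and $r+j$. It vanishes on the zero section. So the locus where it is not injective is nonempty, and therefore has codimension at most $j+1$ in $B$. This locus lies in $N_\sing$, which gives $c(V)\leq2j+1<2k$.
\end{proof}

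\begin{lemma}\label{lem:index}
Let $V$ be $2$-modular and let $\lies\subset\lieg$ be a simple ideal. Then $\ind\lies\geq1$. If $\ind\lies=1$, then $V$ is not $3$-modular and $c(V)\leq\dim V-\dim G$.
\end{lemma}

\begin{proof}
Let $(e,h,f)$ be the $\mathfrak{sl}_2$-triple of a long root of $\lies$, and let $p$ be the multiplicity of the eigenvalue $1$ of $\operatorname{ad}h$. Then $\tr_\lieg(\operatorname{ad}h)^2=2p+8$, and the adjoint orbit of $e$ has dimension $p+2$.

If $V$ is $k$-modular, then the set $\{(A,v)\mid A\neq0,\ Av=0\}$ has dimension at most $\dim V-k$. Letting $A$ run through the orbit of $e$ gives $\rank_Ve\geq p+2+k$. On the irreducible $\mathfrak{sl}_2$-module of dimension $n$ we have
$$\tr h^2=(n^3-n)/3\geq2(n-1)=2\rank e,$$
with equality only for $n\leq2$. Thus
$$(2p+8)\ind\lies\geq2p+4+2k.$$
So $\ind\lies\geq1$, and equality forces $k=2$ and $e^2=0$ on $V$.

Suppose that $e^2=0$. Let $Y$ be the closure of $G^0V^e$, where $V^e=\ker e$. Its conormal variety lies in $N$ and has dimension $\dim V$. A general point of the conormal variety is conjugate to a pair $(v,\xi)$ with $v\in V^e$, where $\xi$ annihilates $T_vY\supset V^e\supset eV$. Then $ev=0$ and $e\xi=0$, so this point lies in $N_\sing$. Hence $c(V)\leq\dim N-\dim V=\dim V-\dim G$.
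\end{proof}

The next lemma is the usual isotropy argument for nilpotent cones.

\begin{lemma}\label{lem:null}
For any $V$, the null cone $\NN(N)=\pi\inv(\pi(0))$ has dimension at most $\dim V$.
\end{lemma}

\begin{proof}
By the Hilbert--Mumford criterion, $\NN(N)$ is a finite union of sets $G^0Y$. Here $Y$ is a component of $N\cap U_{>0}$, and $U_{>0}$ is the sum of the positive weight spaces of a one-parameter subgroup. A general tangent space of $G^0Y$ is conjugate to $\lieg y+T_yY$ for some $y\in Y$. This space is isotropic, because $U_{>0}$ is isotropic and $\mu$ vanishes on $Y$.
\end{proof}

The following is a special case of the principle that large modules are not coregular \cite{SchLift}.

\begin{lemma}\label{lem:semisimple}
Let $G\neq1$ be connected and semisimple and let $V$ be $2$-modular. Then $\dim V-\dim V^G-\dim G\geq3$.
\end{lemma}

\begin{proof}
We may assume that $V^G=0$. Modularity at the origin gives $\dim V-\dim G\geq2$. Suppose that equality holds. General isotropy groups are finite and $G$ has no characters, so $\dim V\git G=2$. By Kempf's theorem \cite{Kempf}, $\C[V]^G$ is a polynomial algebra $\C[f_1,f_2]$.

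A $G$-stable prime divisor of $V$ is defined by an irreducible invariant, so it is the reduced preimage of a curve in $\C^2$. It follows that $df_1$ and $df_2$ are independent on a big open set.

Let $\mathcal C$ be the cokernel of the action map $\lieg\otimes\O_V\to V\otimes\O_V$. It has projective dimension at most $1$ and is locally free outside codimension $3$, so it is reflexive. The map $(df_1,df_2)\colon\mathcal C\to\O_V^2$ is an isomorphism on a big open set, hence everywhere. But the fiber of $\mathcal C$ at $0$ is $V$, which has dimension greater than $2$.
\end{proof}

Let $M_\pr$ be the open set of $q\in M$ for which $H$ is finite and acts trivially on $W$, and let $N_\pr=\pi\inv(M_\pr)$.

\begin{proposition}\label{prop:strata}
Let $V$ be minimal.
\begin{enumerate}
\item $M_\pr$ and $N_\pr$ are big, $N_\pr\to M_\pr$ is a principal $G$-bundle, and every slice is minimal.
\item The stratum of $q$ has codimension $2m(q)$ in $M$, and its preimage has codimension at least $m(q)$ in $N$.
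\item If $H$ is infinite, then $m(q)\geq2$, and if $m(q)=2$, then $W$ is noncritical.
\item $M$ is Cohen--Macaulay.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:modular}, $W_0$ is $2$-modular. This gives $m(q)\geq2$ for infinite $H$. If $W$ is critical, then Lemma \ref{lem:index} gives $4\leq c(W_0)\leq m(q)$. We have (3).

By the slice theorem, the preimage of the stratum of $q$ has the same codimension as $\NN(N_{W_0})$ in $N_{W_0}$. This is at least $m(q)$ by Lemma \ref{lem:null}, and it equals $2\dim W_0$ if $H$ is finite. So $N_\pr$ is big, and $\dim M=\dim U-2\dim G=2\dim W-2\dim H$. The stratum of $q$ has dimension $2\dim W^H$. This gives (2) and shows that $M_\pr$ is big.

Let $H$ be the isotropy group of a point of $N_\pr$. Taking isotropy groups gives a $G$-map from $N_\pr$ to the affine variety $G/N_G(H)$. It extends to $N$, and the image of $0$ is a fixed point. So $H$ is normal and acts trivially on $N$. Since $N$ spans $U$, we get $H=1$ (compare \cite[Remark 2.5]{SchVect}). Thus general isotropy groups are trivial in $N$ and in every $N_W$, and (1) follows.

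The top power $\Omega$ of the symplectic form of $M_\pr$ generates the canonical sheaf of the normal variety $M$. We show that $\Omega\wedge\bar\Omega$ is locally integrable. This means that $M$ has canonical singularities, which implies (4) by \cite[Theorem 5.22]{KM}. We may assume that $V^G=0$ and $V\neq0$. By Noetherian induction on $G$ and the slice theorem, integrability holds away from the vertex. A punctured neighborhood of the vertex is covered by the sets $2^{-j}\cdot K$, $j\geq0$, for a compact set $K$ not containing the vertex. Since $\Omega$ has positive degree, the integrals over these sets form a convergent geometric series.
\end{proof}

As in \cite{SchQuot}, homogeneous lifts are automatically equivariant.

\begin{lemma}\label{lem:unique}
Let $V$ and $V'$ be minimal and let $L\subset G$ and $L'\subset G'$ be closed normal subgroups. Every graded endomorphism of $N\git L$ over $M$ is given by a unique element of $G/L$. Hence a graded isomorphism $N\git L\to N'\git L'$ which lifts an isomorphism $M\to M'$ conjugates $G/L$ onto $G'/L'$.
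\end{lemma}

\begin{proof}
Over $M_\pr$ the variety $N\git L$ is a principal $G/L$-bundle. So the endomorphism is given by a morphism $N_\pr\to G/L$ which is invariant under scalars. It is constant by Lemma \ref{lem:basic}(2).
\end{proof}

\section{Determining the grading}\label{sec:grading}

From now on $V$ and $V'$ are minimal. Consider the self-dual complex
$$\K\colon\quad\lieg\otimes\O_N\xrightarrow{\ a\ }U\otimes\O_N\xrightarrow{\ b\ }\lieg^*\otimes\O_N,\qquad a_x(A)=Ax,\quad b_x=d\mu_x.$$
On $N_\sm$ it is a \emph{monad}, meaning that $a$ is injective and $b$ is surjective on each fiber. Its cohomology there is a symplectic vector bundle $T$. On $N_\pr$, $T$ is the pullback of the tangent bundle of $M_\pr$. Since $N_\pr$ and $M_\pr$ are big,
$$\Der R=H^0(N_\sm,T)^G,\qquad\End_R(\Der R)=H^0(N_\sm,\mathcal End\,T)^G.$$
The reduced symplectic form, again denoted $\omega$, is a perfect pairing of degree $2$ on $\Der R$. An asterisk will denote the adjoint with respect to $\omega$.

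\begin{lemma}\label{lem:monad}
\begin{enumerate}
\item Each homogeneous derivation of $R$ is induced by a $G$-invariant vector field on $N$ of the same degree. Its degree is at least $-1$, and the derivations of degree $-1$ are the translations by $U^G$.
\item $\End_R(\Der R)$ vanishes in negative degrees. Its degree zero part is isomorphic, compatibly with adjoints, to the algebra
$$\{C\in\End(U)^G\mid C\lieg\subset\lieg,\ C^*\lieg\subset\lieg\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H^1(N_\sm,\O)=0$, sections of $T$ lift to sections of $\ker b$. Taking invariant homogeneous parts gives (1).

For (2) we use the standard argument for monads \cite{BH}. On $N_\sm$, $\mathcal End\,T$ is quasi-isomorphic to $\mathcal Hom^\bullet(\K,\K)$, a complex of trivial bundles in degrees $-2,\dots,2$. Since $H^1$ and $H^2$ of $\O$ vanish, the hypercohomology spectral sequence identifies endomorphisms of $T$ with chain maps $\K\to\K$ over $\C[N]$ modulo homotopy. A chain map of degree $k$ has matrix entries of degree $k$, while a homotopy of degree $k$ has entries of degree $k-1$. So there is nothing in negative degree, and in degree zero we get the constant chain maps. These are determined by their middle components $C$, which are subject exactly to the two stated conditions.
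\end{proof}

\begin{corollary}\label{cor:vertex}
If $M\simeq M'$, then $\hat M\simeq\hat M'$.
\end{corollary}

\begin{proof}
We have $M=U^G\times M_0$ for a cone $M_0$. At a point of $U^G\times\{0\}$ the values of the derivations of $R$ span $U^G$, by Lemma \ref{lem:monad}(1). At any other point they span more, because of the Euler field of $M_0$. Hence an isomorphism sends $U^G$ onto $(U')^{G'}$. After a translation it preserves the vertex.
\end{proof}

Put $F^k=\prod_{j\geq k}R_j\subset\hat R$. The convexity argument below is an elementary relative of volume minimization \cite{MSY}. See \cite{NO} for canonical torus actions on symplectic singularities in general.

\begin{theorem}\label{thm:grading}
Let $\phi\colon\hat M\to\hat M'$ be an isomorphism over $\C$. Then $\phi^*(F')^k=F^k$ for all $k$, so $\phi$ induces a graded isomorphism $\gr\phi\colon M\to M'$. There is an element of $\GL(U)^G$ preserving $N$ whose composition with $\gr\phi$ is Poisson.
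\end{theorem}

\begin{proof}
Identify $\hat R'$ with $\hat R$. Then $\omega$ and $\omega'$ are both perfect pairings on $\Der\hat R=\hat R\otimes_R\Der R$. So $\omega'=\omega(\psi\,\cdot,\cdot)$ for a self-adjoint automorphism $\psi$. By Lemma \ref{lem:monad}(2), neither $\psi$ nor $\psi\inv$ has terms of negative degree. So the degree zero term of $\psi$ corresponds to an invertible self-adjoint $C\in\End(U)^G$ with $C\lieg=\lieg$.

Choose a square root $Q$ of $C$ which is a polynomial in $C$. Then $\mu_A(Qx)=\mu_{CA}(x)$, so $Q$ preserves $N$. Also $Q^*\omega=\omega(C\,\cdot,\cdot)$. After composing $\phi$ with the automorphism induced by $Q\inv$, we may assume that
\begin{equation}\label{eq:leading}
\omega'=\omega+(\text{terms of higher degree}).
\end{equation}

Let $E$ and $E'$ be the two Euler derivations. Since $E'$ preserves the maximal ideal, it has no term of degree $-1$. Thus
$$E'=E+\theta+(\text{terms of positive degree}),$$
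where $\theta$ has degree $0$. The lowest term of the equation $L_{E'}\omega'=2\omega'$ gives $L_\theta\omega=0$. By Cartan's formula, $2\iota_\theta\omega=d(\iota_E\iota_\theta\omega)$, so $\theta$ is the Hamiltonian vector field of an element of $R_2$. That element is the restriction of an invariant quadratic form on $U$. Hence $\theta$ is induced by an element of $\mathfrak{sp}(U)^G$. By Lemma \ref{lem:basic}(4), the eigenvalues of $\theta$ on each $R_k$ are symmetric about $0$.

Now $E'$ preserves each $F^k$ and is diagonalizable on $\hat R/F^k$, with integer eigenvalues. For large $k$ the multiplicity of the eigenvalue $j$ is $\dim R'_j$. On $F^k/F^{k+1}=R_k$, $E'$ acts as $k+\theta$. Since $t^n+t^{-n}\geq2$, we get for $0<t<1$ that
$$\sum_j(\dim R'_j)\,t^j=\sum_kt^k\tr_{R_k}(t^\theta)\geq\sum_k(\dim R_k)\,t^k,$$
with equality only if $\theta=0$. Exchanging $V$ and $V'$ gives the opposite inequality of Hilbert series. So $\theta=0$, and $E'$ acts on $F^k/F^{k+1}$ as the scalar $k$. Therefore $F^k=(F')^k$. By \eqref{eq:leading}, $\gr\phi$ is now Poisson.
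\end{proof}

\section{Removing the component group and the center}\label{sec:center}

Call a graded isomorphism $\phi\colon M\to M'$ \emph{good} if $\dim G=\dim G'$ and $\phi$ lifts to a graded isomorphism $N\git G_c\to N'\git G'_c$. Our goal is to show that every $\phi$ is good. In this section we reduce to the case of connected semisimple groups.

Given $\phi$, identify $M'$ with $M$ and put
$$X=M_\pr\cap M'_\pr,\qquad P=\pi\inv(X),\qquad P'=(\pi')\inv(X).$$
By Proposition \ref{prop:strata} these are big open sets, and $P$ and $P'$ are $\C^\times$-equivariant principal bundles over $X$.

\begin{lemma}\label{lem:components}
The isomorphism $\phi$ lifts to a graded isomorphism $\phi^0\colon N\git G^0\to N'\git(G')^0$. If $\phi^0$ is good, then so is $\phi$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(3), both $P/G^0$ and $P'/(G')^0$ are universal finite \'etale covers of $X$. An isomorphism between them commutes with the connected group $\C^\times$. Taking regular functions gives $\phi^0$. The last assertion is clear.
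\end{proof}

Now let $G$ and $G'$ be connected. Put $G_s=[G,G]$ and $Z=G/G_s$. Let $N_s$ and $M_s$ be the shell and the symplectic quotient of $(V,G_s)$. On $N_s$ the moment mapping $\mu$ takes values in $\liez^*$. It defines $G$-invariant maps $\nu$ from $N_s$ and $M_s$ to $\liez^*$, with zero fibers $N$ and $N\git G_s$.

The cone $(N_s)_\sing$ meets $N$ inside $N_\sing$, so its dimension is at most $\dim N_\sing+\dim Z$. Hence $(V,G_s)$ is minimal. It has the same critical ideals as $(V,G)$.

\begin{proposition}\label{prop:center}
Let $G$ and $G'$ be connected. Then $\dim Z=\dim Z'$, and there is a graded isomorphism $\phi_s\colon M_s\to M'_s$ such that $\phi$ is good if $\phi_s$ is.
\end{proposition}

The proof globalizes Gotay's coisotropic embedding theorem \cite{Gotay}, in the spirit of \cite{KV}.

\begin{proof}
By Theorem \ref{thm:grading} we may assume that $\phi$ is Poisson.

\emph{Step 1: the zero fibers of $\nu$.} By Lemma \ref{lem:basic}(1), the character groups of $Z$ and of $Z'$ are both identified with $\Pic X$. So we may identify $Z'$ with $Z$, and then the $Z$-bundles $P/G_s$ and $P'/G'_s$ are isomorphic. Taking regular functions gives a $Z$-equivariant lift
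$$\tilde\phi\colon N\git G_s\to N'\git G'_s$$
of $\phi$.

Two $\C^\times$-linearizations of a line bundle on $X$ differ by a character. So $\tilde\phi$ shifts degrees in the $\chi$-weight space by an integer $n(\chi)$, and $n(-\chi)=-n(\chi)$. The weight spaces are nonzero because $X$ is quasi-affine. By Lemma \ref{lem:basic}(4), on both sides the weight spaces of $\chi$ and $-\chi$ have the same lowest degree. Hence $n(\chi)=n(-\chi)=0$, and $\tilde\phi$ is graded.

\emph{Step 2: formal neighborhoods.} Let $X_f\subset M$ be the open set where the closed orbits of both $G$ and $G'$ have finite isotropy groups. Its complement has codimension at least $4$, and $M$ is Cohen--Macaulay. So $H^1(X_f,\O)=0$.

The quotient $\X=[\pi\inv(X_f)/G]$ is a smooth separated Deligne--Mumford stack. The map to its coarse space $X_f$ is an isomorphism over a big open set. Such a stack is determined by its coarse space \cite[\S4]{FMN}, so we may identify $\X$ with its primed analogue. We have $H^1(\X,\O)=0$. The identification of $Z$-bundles in Step 1 extends from $X$ to $\X$.

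Let $Y\to\X$ be \'etale with $Y$ affine, and let $S_Y\to Y$ be the induced $Z$-bundle. The $G$-bundle $Y\times_\X\pi\inv(X_f)$ is \'etale over $N$. So it extends uniquely to a formal scheme which is \'etale over the completion of $N_s$ along $N$. Let $\T_Y$ be the quotient of this formal scheme by $G_s$.

Then $\T_Y$ is a smooth affine symplectic formal scheme, with a free $Z$-action and moment mapping $\nu$. The ideal $I$ generated by the components of $\nu$ defines $S_Y$. The symplectic form restricts on $S_Y$ to the pullback of the symplectic form of $Y$. The same statements hold for $\T'_Y$, with the same $S_Y$ and the same restricted form.

Let $\mathcal J(Y)$ be the set of $Z$-equivariant symplectic isomorphisms $\T_Y\to\T'_Y$ which preserve $\nu$ and restrict to the identity of $S_Y$. We claim that $\mathcal J(Y)$ is nonempty.

By smoothness we may identify both formal schemes equivariantly with $S_Y\times\hat\liez^*$, so that $\nu$ is the second projection. Here $\hat\liez^*$ is the completion of $\liez^*$ at $0$. The two symplectic forms $\omega_0$ and $\omega_1$ have the same moment mapping. So their difference descends to a closed form on $Y\times\hat\liez^*$ whose pullback to $Y$ is zero. By the formal Poincar\'e lemma it equals $d\alpha$, where $\alpha$ is a $1$-form on $Y\times\hat\liez^*$ with coefficients in $I$.

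The top power of $\omega_t=\omega_0+t\,d\alpha$ is independent of $t$ modulo $I$, since there it depends only on $\nu$ and on the restriction of $\omega_t$ to $S_Y$. Hence $\iota_{\xi_t}\omega_t=-\alpha$ defines an invariant vector field $\xi_t$, polynomial in $t$ modulo each power of $I$. It has coefficients in $I$ and annihilates $\nu$, so it maps $I^k$ into $I^{k+1}$. Its formal flow at time $1$ lies in $\mathcal J(Y)$, by Moser's argument. This proves the claim.

Thus $\mathcal J$ is a torsor under the sheaf $\G$ of equivariant symplectic automorphisms of $\T$ which preserve $\nu$ and are the identity modulo $I$. Such an automorphism acts trivially on each $I^k/I^{k+1}$. Its logarithm is an invariant symplectic vector field which has coefficients in $I$ and annihilates $\nu$. By the Poincar\'e lemma, these are exactly the Hamiltonian vector fields of the functions in $(I^2)^Z$, and the function is unique.

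Let $\G_k$, $k\geq2$, be the subgroup corresponding to $(I^k)^Z$. The components of $\nu$ Poisson commute with $Z$-invariant functions. So the $\G_k$ form a central series of $\G$, and
$$\G_k/\G_{k+1}\simeq\O_\X\otimes\operatorname{Sym}^k\liez.$$
Since $H^1(\X,\O)=0$, every global section of $\mathcal J/\G_k$ lifts to one of $\mathcal J/\G_{k+1}$. As $\G_{k+1}$ acts trivially modulo $I^k$, we obtain compatible isomorphisms $\O_{\T'}/(I')^k\simeq\O_\T/I^k$ of sheaves on $\X$.

\emph{Step 3: conclusion.} The ring $\C[N_s]/I^k$ is Cohen--Macaulay and $\pi\inv(X_f)$ is big in $N$. So the global sections of $\O_\T/I^k$ are
$$(\C[N_s]/I^k)^{G_s}=\C[M_s]/I^k.$$
Completing at the vertices gives an isomorphism $\hat M_s\to\hat M'_s$ which preserves $\nu$ and extends $\tilde\phi$. Let $\phi_s$ be its associated graded isomorphism, which exists by Theorem \ref{thm:grading}. Since $\nu$ and $\tilde\phi$ are homogeneous, $\phi_s$ also preserves $\nu$ and extends $\tilde\phi$.

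Suppose that $\phi_s$ is good. Then $\dim G=\dim G'$. A graded lift $N_s\git G_c\to N'_s\git G'_c$ of $\phi_s$ restricts, on the zero fibers of $\nu$, to a graded lift $N\git G_c\to N'\git G'_c$ of $\phi$.
\end{proof}

\section{Determining $\dim G$ and lifting isomorphisms}\label{sec:lifting}

\begin{lemma}\label{lem:formal}
Let $V$ be noncritical and let $\phi\colon\hat M\to\hat M'$ be an isomorphism such that $\gr\phi$ is good.
\begin{enumerate}
\item $\gr\phi$ is induced by a linear isomorphism $\Gamma\colon U\to U'$ with $\Gamma(N)=N'$ and $\Gamma G\Gamma\inv=G'$. If $\gr\phi$ is Poisson, then $\Gamma$ is symplectic.
\item $\phi$ lifts to an isomorphism $\hat N\to\hat N'$ which is equivariant for an isomorphism $G\to G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:unique}, $G\simeq G'/G'_c$. Since $\dim G=\dim G'$, the group $G'_c$ is trivial. So we have a graded isomorphism $N\to N'$. It is linear because $\C[N]_1=U^*$, and it conjugates $G$ onto $G'$.

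Write $\Gamma^*\omega'=\omega(C\,\cdot,\cdot)$, where $C\in\End(U)^G$ is self-adjoint. The two forms have the same shell, so $C\lieg=\lieg$. If $\gr\phi$ is Poisson, then $C$ induces the identity of $\Der R$, and $C=1$ by Lemma \ref{lem:monad}(2). This gives (1).

For (2), write $\phi=(\gr\phi)\circ u$. Then $u^*$ is the exponential of a derivation of $\hat R$ whose terms have positive degree. Lift each term by Lemma \ref{lem:monad}(1) and exponentiate. The result is a $G$-equivariant automorphism of $\prod_k\C[N]_k$. It preserves the sum of the isotypic components, which is $\C[N]\otimes_R\hat R$ because modules of covariants are finite over $R$.
\end{proof}

We need two facts about a slope semistable vector bundle $\F$ with $c_1=0$ on a smooth projective surface $\Sigma$. First, $\int_\Sigma\ch_2\F\leq0$. This is Bogomolov's inequality \cite[Theorem 3.4.1]{HL}. Second, if equality holds, then $\F$ is an iterated extension of flat unitary bundles \cite[Theorems 1 and 2]{Simpson}. If $\Sigma$ is a complete intersection, then it is simply connected and $H^1(\Sigma,\O)=0$, so in the case of equality $\F$ is trivial.

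\begin{theorem}\label{thm:good}
Let $V$ and $V'$ be minimal. Then every graded isomorphism $M\to M'$ is good.
\end{theorem}

\begin{proof}
Put $d=\dim G$ and $d'=\dim G'$. We use induction on $d+d'$. By Lemma \ref{lem:components} and Proposition \ref{prop:center}, we may assume that $G$ and $G'$ are connected and semisimple. There is nothing to prove if both are trivial. So assume that $d+d'>0$, in which case $\dim M\geq4$.

Let $X$, $P$ and $P'$ be as in \S\ref{sec:center}. For a $G'$-module $L$, pull back the vector bundle $P'\times^{G'}L$ from $X$ to $P$, and let $\F_L$ be its direct image on $N$. This is a reflexive $(G\times\C^\times)$-equivariant sheaf. The monad $\K'$ on $P'$ gives a complex
\begin{equation}\label{eq:second}
\F_{\lieg'}\xrightarrow{\ a'\ }\F_{U'}\xrightarrow{\ b'\ }\F_{(\lieg')^*}
\end{equation}
on $N$. Over $P$ it is a monad with cohomology $T$.

\emph{Step 1: \eqref{eq:second} is a monad outside codimension $3$.} A reflexive sheaf on $N_\sm$ is locally free outside codimension $3$. Wherever $\F_{U'}$ is locally free, the principal $G'$-bundle $P\times_XP'$ extends. Indeed, it is a reduction of the frame bundle of $\F_{U'}$, and $\GL(U')/G'$ is affine. On this open set all the $\F_L$ are the associated vector bundles, and $a'$ is dual to $b'$. So it suffices to show that $b'$ is surjective at a general point $x$ of each component $D$ of $N\setminus P$ of codimension $2$. Note that $x\in N_\sm$.

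Let $q=\pi(x)$, and let $(W,H)$ and $(W',H')$ be slices at $q$ for $V$ and $V'$. There are two cases.
\begin{itemize}
\item If $H$ is infinite, then Proposition \ref{prop:strata} shows that $m(q)=2$ and that $W$ is noncritical. By Lemma \ref{lem:semisimple}, $H\neq G$.
\item If $H$ is finite, then the closure of $\pi(D)$ has codimension at most $2$ in $M$. So $H'$ is finite as well, by Proposition \ref{prop:strata}.
\end{itemize}
In both cases $W$ is noncritical and $\dim H+\dim H'<d+d'$. By the induction hypothesis and Lemma \ref{lem:formal}, the isomorphism $\hat M_W\simeq\hat M_q\simeq\hat M_{W'}$ lifts to an isomorphism $\hat N_W\simeq\hat N_{W'}$ which is equivariant for some $H\simeq H'$.

Put $Y=\hat N_W$. By \eqref{eq:slice} we obtain morphisms $i\colon Y\to N$ and $i'\colon Y\to N'$ with $\pi i=\pi'i'$. For a point $y$ over $q$, the isotropy groups of $i(y)$ and $i'(y)$ are both isomorphic to $H_y$. The map $G\times Y\to N$, $(g,y)\mapsto g\,i(y)$, is flat, and its image contains $\pi\inv(q)$.

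Over $X$, the map $(g,y)\mapsto i'(y)$ trivializes the pullback of $P'$ to $G\times Y$. Direct images commute with flat base change, and $\O_N$ is the direct image of $\O_P$. Hence the pullback of \eqref{eq:second} to $G\times Y$ is the pullback of $\K'$ under $i'$. Write $x=g\,i(y)$. Since $G_x$ is finite, so is the isotropy group of $i'(y)$. Therefore $d\mu'$ is surjective at $i'(y)$, and $b'$ is surjective at $x$.

We have found a $(G\times\C^\times)$-stable open set $N^\circ\subset N_\sm$, with $\codim_N(N\setminus N^\circ)\geq3$, on which \eqref{eq:second} is a monad. Its cohomology is a vector bundle which agrees with $T$ on $P$, hence on $N^\circ$.

\emph{Step 2: semistability.} Let $\O(k)$ be the trivial line bundle on $X$, $N$ or $N'$, linearized so that its $\C^\times$-invariant sections are the functions of degree $k$. Since $G$ has no characters, Lemma \ref{lem:basic}(1) shows that every $\C^\times$-linearized line bundle on $X$ is some $\O(k)$.

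View $\F_L$ as a reflexive sheaf on $\P(N)$. Its determinant is trivial because $G'$ has no characters. We claim that it is slope semistable. Otherwise its maximal destabilizing subsheaf, of rank $r$ say, is $G$-stable by uniqueness. It therefore descends to a $\C^\times$-stable subsheaf of $P'\times^{G'}L$, whose determinant is $\O(k)$ with $k>0$. Pulling back to $P'$ gives a nonzero equivariant map $\O(k)\to\bigwedge^rL\otimes\O$. This yields a nonzero regular function of degree $-k$ on $N'$, which is impossible.

\emph{Step 3: Chern characters.} With their $\C^\times$-linearizations, the two monads for $T(-1)$ on $N^\circ$ are
$$\lieg\otimes\O(-1)\to U\otimes\O\to\lieg^*\otimes\O(1),\qquad\F_{\lieg'}(-1)\to\F_{U'}\to\F_{(\lieg')^*}(1).$$
Let $\eta=c_1(\O(1))$. For a semisimple group, the bundle associated to a module has $c_1=0$, and its $\ch_2$ depends linearly on the trace form of the module. Computing $\ch_2(T(-1))$ from each monad gives the following identity in $H^4_{G\times\C^\times}(N^\circ,\Q)$:
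\begin{equation}\label{eq:ch}
2\sum_\lies(\ind\lies-1)\ch_2(\lies\otimes\O)-d\,\eta^2=2\sum_{\lies'}(\ind\lies'-1)\ch_2(\F_{\lies'})-d'\eta^2.
\end{equation}
The sums are over the simple ideals of $\lieg$ and $\lieg'$.

Fix a faithful $G'/G'_c$-module $L$. Cut $\P(N)$ successively by general hypersurfaces of large degree until a surface $\Sigma$ is reached. This $\Sigma$ is a smooth complete intersection contained in $\P(N^\circ)$. At each stage the variety is normal, and $\F_L$ and the $\F_{\lies'}$ remain reflexive. They remain semistable by Flenner's restriction theorem for normal varieties \cite[Theorem 7.1.1]{HL}. Their spaces of global sections are unchanged, by the Enriques--Severi--Zariski lemma.

Forget the $G$-action in \eqref{eq:ch} and integrate over $\Sigma$. The bundles $\lies\otimes\O$ become trivial, and we get
$$(d-d')\deg\Sigma=-2\sum_{\lies'}(\ind\lies'-1)\int_\Sigma\ch_2(\F_{\lies'}).$$
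By Lemma \ref{lem:index} and Bogomolov's inequality, each summand contributes a nonnegative amount to the right side. Hence $d\geq d'$, and by symmetry $d=d'$. It follows that $\int_\Sigma\ch_2(\F_{\lies'})=0$ for every noncritical $\lies'$.

\emph{Step 4: construction of the lift.} The critical ideals act trivially on $L$, so $\int_\Sigma\ch_2(\F_L)=0$. Hence $\F_L|_\Sigma$ is trivial. The evaluation map $H^0(\P(N),\F_L)\otimes\O\to\F_L$ is then an isomorphism along $\Sigma$. Its determinant is a nonzero constant, so $\F_L$ is trivial on $\P(N)$.

The pullback of the principal bundle $P'/G'_c$ to $P$ is thus a reduction of a trivial $\GL(L)$-bundle. It is given by a morphism from $P$ to the affine variety $\GL(L)/(G'/G'_c)$ which is invariant under scalars. By Lemma \ref{lem:basic}(2) this morphism is constant. So there is a $\C^\times$-equivariant morphism
$$\Phi\colon P\to P'/G'_c$$
over $X$. By the same lemma, any two such morphisms differ by an element of $G'/G'_c$. Hence $\Phi(gx)=\sigma(g)\Phi(x)$ for a homomorphism of algebraic groups $\sigma\colon G\to G'/G'_c$.

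\emph{Step 5: $\sigma$ is trivial on $G_c$.} For noncritical $\lies'$, the equivariant sheaf $\F_{\lies'}$ is $\lies'\otimes\O$ with $G$ acting through $\sigma$. So both sides of \eqref{eq:ch} come from $H^4(B(G\times\C^\times),\Q)$.

This group injects into $H^4_{G\times\C^\times}(N^\circ,\Q)$. To see this, let $U^\circ=U\setminus(N\setminus N^\circ)$. The complement of $U^\circ$ has codimension at least $d+3$ in $U$. So in degree $2d+4$ the equivariant cohomology of $U^\circ$ is that of a point. The submanifold $N^\circ\subset U^\circ$ is the transverse zero locus of the section $\mu$ of $\lieg^*\otimes\O(2)$. Restriction to $N^\circ$ followed by the Gysin map is therefore multiplication by the Euler class $(2\eta)^d+\cdots$. This is injective on the polynomial ring $H^*(B(G\times\C^\times),\Q)$.

Thus \eqref{eq:ch} is an identity of quadratic forms. For $A\in\lieg$ it reads
$$\sum_\lies(\ind\lies-1)\tr_\lies(\operatorname{ad}A)^2=\sum_{\lies'\text{ noncritical}}(\ind\lies'-1)\tr_{\lies'}(\operatorname{ad}\sigma_*A)^2.$$
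Let $A$ be a coroot of a critical ideal. The left side is zero. The operator $\operatorname{ad}\sigma_*A$ is semisimple with real eigenvalues, and the coefficients on the right are positive. Hence $\sigma_*A=0$. It follows that $G_c\subset\ker\sigma$.

So $\Phi$ induces a graded morphism $N\git G_c\to N'\git G'_c$ over $M$. By symmetry there is one in the opposite direction. Both composites are automorphisms by Lemma \ref{lem:unique}. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main:1} and \ref{main:2}]
Corollary \ref{cor:vertex} and Theorem \ref{thm:grading} give Theorem \ref{main:1}(1). Parts (2) and (3) follow from Theorem \ref{thm:good}, Lemma \ref{lem:unique} and the formula $\dim M=2\dim V-2\dim G$. For Theorem \ref{main:2}, apply Lemma \ref{lem:formal}(1) to a graded Poisson isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:3}]
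If $c(V)\geq6$, then $V$ is $3$-modular by Lemma \ref{lem:modular}, hence noncritical by Lemma \ref{lem:index}. So Theorem \ref{main:2} applies. The remaining assertions are proved in the next section.
\end{proof}

\section{Sharpness of the bounds}\label{sec:examples}

Let $N_n$ be the shell of the $\SL_2$-module $n\C^2$, where $n\geq3$. It consists of the pairs of vectors in the orthogonal space $\C^{2n}$ which span an isotropic subspace, and it has dimension $4n-3$. Its singular points are the dependent pairs, which form a set of dimension $2n$. So $c(n\C^2)=2n-3$. The invariants are generated by the coordinates of the wedge product of the pair. Hence $N_n\git\SL_2$ is the closure $O_n$ of the minimal nilpotent orbit in $\bigwedge^2\C^{2n}=\mathfrak{so}_{2n}$.

\begin{example}
The bound $6$ cannot be replaced by $5$. Let $\chi$ be the identity character of $\C^\times$, and consider the faithful modules
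\begin{align*}
G&=\GL_2,&V&=4\C^2\oplus3\det,\\
G'&=\SL_2\times\C^\times,&V'&=(\C^2\otimes\chi)\oplus3\C^2\oplus3\chi.
\end{align*}
In both cases the ideal $\mathfrak{sl}_2$ is critical, and reduction by $\SL_2$ gives $O_4\times T^*\C^3$. The residual group $\C^\times$ acts on $\C^3$ with weight $1$. It acts on $O_4$ through a coweight of $\mathfrak{so}_8$, namely
$$\lambda=(\tfrac12,\tfrac12,\tfrac12,\tfrac12)\ \text{ for }G,\qquad\lambda'=(1,0,0,0)\ \text{ for }G'.$$
The moment mapping on $O_4$ is the pairing with this coweight. A diagram automorphism of $\mathfrak{so}_8$ takes $\lambda$ to $\lambda'$, and it preserves $O_4$ and the Killing form. Hence $M\simeq M'$.

Each of the two shells is a hypersurface of dimension $18$ in $N_4\times T^*\C^3$. Consider a point $(x,y)$ with infinite isotropy group. Either $y=0$, or $x\in(N_4)_\sing$ and $y$ lies on a quadric in $T^*\C^3$. The first set has dimension at most $13$, and the second has dimension $8+5=13$. Thus both shells are normal complete intersections and $c(V)=c(V')=5$. But $G$ and $G'$ are not isomorphic, since only $G$ has connected center.
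\end{example}

\begin{example}
The bound $4$ cannot be replaced by $3$. Let $G=\C^\times$ act on $V=\C^4$ by scalars. Then $N$ is a nondegenerate quadric cone in $\C^8$, so $c(V)=7$, and $M$ is the closure of the minimal nilpotent orbit of $\mathfrak{sl}_4$. Let $G'=\SL_2$ and $V'=3\C^2$. Then $c(V')=3$ and $M'=O_3$. Since $\mathfrak{sl}_4\simeq\mathfrak{so}_6$, we have $M\simeq M'$, although $\dim G\neq\dim G'$.
\end{example}

\begin{thebibliography}{HSS20}

\bibitem[BH78]{BH} W.~Barth and K.~Hulek, \emph{Monads and moduli of vector bundles}, Manuscripta Math. \textbf{25} (1978), 323--347.

\bibitem[FMN10]{FMN} B.~Fantechi, E.~Mann and F.~Nironi, \emph{Smooth toric Deligne--Mumford stacks}, J. Reine Angew. Math. \textbf{648} (2010), 201--244.

\bibitem[Got82]{Gotay} M.~J. Gotay, \emph{On coisotropic imbeddings of presymplectic manifolds}, Proc. Amer. Math. Soc. \textbf{84} (1982), 111--114.

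\bibitem[Gro68]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[HSS20]{HSS2} H.-C. Herbig, G.~W. Schwarz and C.~Seaton, \emph{Symplectic quotients have symplectic singularities}, Compos. Math. \textbf{156} (2020), 613--646.

\bibitem[HSS21]{HSS3} H.-C. Herbig, G.~W. Schwarz and C.~Seaton, \emph{When does the zero fiber of the moment map have rational singularities?}, arXiv:2108.07306.

\bibitem[HSS23]{HSS} H.-C. Herbig, G.~W. Schwarz and C.~Seaton, \emph{Isomorphisms of symplectic torus quotients}, arXiv:2306.17349.

\bibitem[HL10]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge University Press, 2010.

\bibitem[KV02]{KV} D.~Kaledin and M.~Verbitsky, \emph{Period map for non-compact holomorphically symplectic manifolds}, Geom. Funct. Anal. \textbf{12} (2002), 1265--1295.

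\bibitem[Kem80]{Kempf} G.~R. Kempf, \emph{Some quotient surfaces are smooth}, Michigan Math. J. \textbf{27} (1980), 295--299.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Kut11]{Kuttler} J.~Kuttler, \emph{Lifting automorphisms of generalized adjoint quotients}, Transform. Groups \textbf{16} (2011), 1115--1135.

\bibitem[MSY08]{MSY} D.~Martelli, J.~Sparks and S.-T. Yau, \emph{Sasaki--Einstein manifolds and volume minimisation}, Comm. Math. Phys. \textbf{280} (2008), 611--673.

\bibitem[NO25]{NO} Y.~Namikawa and Y.~Odaka, \emph{Canonical torus action on symplectic singularities}, arXiv:2503.15791.

\bibitem[Sch95]{SchLift} G.~W. Schwarz, \emph{Lifting differential operators from orbit spaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{28} (1995), 253--305.

\bibitem[Sch11]{SchVect} G.~W. Schwarz, \emph{Vector fields and Luna strata}, arXiv:1110.3523.

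\bibitem[Sch12]{SchQuot} G.~W. Schwarz, \emph{Quotients, automorphisms and differential operators}, arXiv:1201.6369.

\bibitem[SW94]{SW} N.~Seiberg and E.~Witten, \emph{Monopoles, duality and chiral symmetry breaking in $N=2$ supersymmetric QCD}, Nuclear Phys. B \textbf{431} (1994), 484--550.

\bibitem[Sim92]{Simpson} C.~T. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{75} (1992), 5--95.

\end{thebibliography}

\end{document}
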